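# Steady motion and braking of a partially elastic ball on a bumpy inclined line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat analytically a rigid ball moving down an inclined row of discs, with rotation, Coulomb friction and any coefficient of restitution $0<e<1$. Put $c=(1-e)/(1+e)$. For sufficiently shallow bumps, we prove that there is a unique steady state in which the bounces die out on each disc, and we locate both ends of its range of inclinations. Its velocity is exactly independent of the friction coefficient, and independent of $e$ to leading order. We calculate the first $e$-dependent corrections to the velocity and the trapping angle. They account for the observation that a more elastic ball moves more slowly. We then prove a lower bound on the collisional friction that holds for arbitrarily irregular bouncing. It is proportional to $\min(F,c,c/F)$, where $F$ is the squared speed in natural units. It implies that every ball launched along the line below an explicit speed reaches the steady state, and this speed is asymptotically sharp.

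## I. Introduction

A single ball on a row of fixed balls is an elementary model of granular surface flow. Depending on the inclination $\theta$, the ball stops (regime A), reaches a constant mean velocity $\bar v$ (regime B), or makes large jumps (regime C) [1,2].

Dippel, Batrouni and Wolf [2] found in simulations that regime B consists of many small bounces on each fixed ball, and that $\bar v$ hardly depends on the material. They therefore estimated $\bar v$ and the trapping angle $\theta_{AB}$ by setting $e=0$. They left open the calculation for $e>0$, the reason why $\bar v$ rises slightly with dissipation, and the way in which a fast ball is braked.

The rolling regime was also analysed by Ancey, Evesque and Coussot [3] and by Quartier et al. [4], with one effective collision per bump, as for the rimless wheel [5]. Bouncing has been studied for simplified surfaces, such as facets [6] and staircases [7], and for a velocity-dependent collision law [8]. Or and Ames [9] gave general sufficient conditions under which a periodic orbit with plastic impacts persists for non-plastic ones. To our knowledge, none of these works determines the $e$-dependence, the range or the attraction of the steady state on a row of discs.

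Here we do so for every fixed $e<1$ when the size ratio is large. Two of our tools are known: the summation of an infinite series of bounces into a smooth map [10], and the Lyapunov function of the bouncing ball [11]. The main new ingredient is the friction inequality of Sec. V.

Section II defines the model and Sec. III states the results. The steady state is constructed in Sec. IV, and braking is treated in Sec. V. Section VI discusses the limits of the results.

## II. Model and method

The ball has mass $m$, radius $R=\Phi r$ and moment of inertia $jmR^2$, with $j>0$. The fixed discs have radius $r$ and gaps $2\epsilon r$. We use units $m=g=R+r=1$ and put

$$\sin\beta=\frac{1+\epsilon}{1+\Phi},\qquad \Theta=\frac{\sin\theta}{\sin\beta},\qquad c=\frac{1-e}{1+e},\qquad \kappa=\frac{j}{1+j}.$$

Thus $\beta$ is the angle $\gamma_{\max}$ of [2], and $\kappa=2/7$ for a sphere. We assume $0<\Theta\le1$.

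Let $x$ point down the line and let $y$ be normal to it. The disc centres are $(x_i,0)$ with $x_i=2i\sin\beta$. Inside the *cell* $|x-x_i|<\sin\beta$ the ball can touch only disc $i$. On a cell boundary, any impact with the upstream disc is taken first.

Write the centre of the ball as $(x-x_i,y)=s(\sin\gamma,\cos\gamma)$, and let $\varphi=\gamma+\theta$ be the angle from the vertical. With $\omega$ the angular velocity, define

$$L=s^2\dot\varphi=yv_x-(x-x_i)v_y,\qquad \Omega=R\omega,\qquad S=L-\Omega .$$

At contact ($s=1$), $L$ is the tangential velocity and $S$ is the slip. If $dN\ge0$ and $dI$ are the normal and tangential contact impulses, then

$$d\dot s=(L^2/s^3-\cos\varphi)\,dt+dN,\quad dL=s\sin\varphi\,dt+dI,\quad j\,d\Omega=-dI. \tag{1}$$

An impact obeys

$$\dot s\to-e\dot s,\qquad I=-\operatorname{sign}(S)\min(\kappa|S|,\mu N).$$

It *sticks*, leaving $S=0$, if $\kappa|S|\le\mu N$. Lasting contacts obey Coulomb's law with the same $\mu>0$. A motion consists of flights, impacts and lasting contacts, and impacts may accumulate.

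The contact forces drop out of the combination $u=(1-\kappa)L+\kappa\Omega$. For any contact law,

$$\dot u=(1-\kappa)s\sin\varphi\ \text{ in a cell},\qquad \Delta u=2(1-\kappa)v_y\sin\beta\ \text{ at a boundary}. \tag{2}$$

The jump comes from the change of $x_i$ in the definition of $L$.

We call a steady state *regular* if it repeats in every cell and the ball is rolling without slip when it reaches each valley. Let $v$ be the speed at that moment, and $E=v^2$. The ensuing impact sticks if $\kappa\tan\beta\le\mu(1+e)$, and it leaves

$$\dot s=ev\sin2\beta,\qquad L=\Omega=\lambda v,\qquad \lambda=1-2(1-\kappa)\sin^2\beta. \tag{3}$$

Reference [2] treats the adjustment of the spin as lossless, which changes $\lambda$ by $O(\beta^4)$.

Rolling gives $d(L^2)/d\varphi=2(1-\kappa)\sin\varphi$. The reference solution for $e=0$ is therefore

$$E_0=\frac{\Theta}{1-(1-\kappa)\sin^2\beta},\qquad L_0^2=\lambda^2E_0+2(1-\kappa)[\cos(\theta-\beta)-\cos\varphi],$$

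with $\bar v_0=2\sin\beta\big/\int_{\theta-\beta}^{\theta+\beta}d\varphi/L_0$. Its trapping angle $\theta^0_{AB}$ solves $E_0=E_{\min}$, where

$$E_{\min}=2(1-\kappa)[1-\cos(\theta+\beta)].$$

## III. Results

Fix $e\in(0,1)$, $\mu>0$, $j>0$ and a small $\delta>0$. The theorems hold for all sufficiently small $\beta$. How small, and the constants in $O(\cdot)$, depend only on the quantities declared fixed.

### A. The steady state and the influence of the material

**Theorem 1.**

(a) There is an angle $\theta_{AB}$ such that, for $\Theta\le c-\delta$, a regular steady state exists if and only if $\theta>\theta_{AB}$. It is unique, and it is unchanged if $\mu$ is increased. For $\Theta\ge c+\delta$ there is none.

(b) The trapping angle satisfies

$$\sin\theta_{AB}=\sin\theta^0_{AB}\left[1+\frac{4\kappa e^2}{1-e^2}\beta^2+O(\beta^4)\right].$$

(c) For $\delta\le\Theta\le c-\delta$, we have $\bar v=\bar v_0[1-K\beta^2+O(\beta^4)]$, where $\bar v_0^2=\Theta+O(\beta^2)$ and

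$$K=\frac1{6\Theta^2}\sum_{n\ge0}\ell_n^2\Big[(1-\Theta)\ell_n(\Theta+3z_n)+\kappa(3z_n^2-3\Theta^2+2\Theta\ell_n)\Big]. \tag{4}$$

Here $\ell_n$ and $z_n$ are the values at $E=\Theta$ of

$$\ell=\frac{2eE}{(1-e)(1-E)},\quad \ell_n=\ell(1-e)e^n,\quad z_n=1-2\ell+\ell(1+e)e^n. \tag{5}$$

(d) If $e\ge1/3$, then $K>0$ for all $0<\Theta<c$.

Equation (4) is a finite sum of geometric series. As $\Theta\to0$ it tends to $2\kappa e^2/(1-e^2)$, which increases with $e$. The sign in (d) is the one observed in [2] for $0.4\le e\le0.8$.

### B. Global features of the motion

Call a launch *admissible* if $v_y=O(\beta)$, $y-\cos\beta=O(\beta^2)$, and both $v_x$ and

$$u_0=(1-\kappa)v_x+\kappa R\omega$$

lie in a fixed compact interval of positive numbers. The constants here are arbitrary but fixed. A sphere launched without spin, as in [2], has $u_0=5v_x/7$.

**Theorem 2.** Let $\delta\le\Theta\le c-\delta$. Every motion with an admissible launch and $u_0^2\le c/\Theta-\delta$ converges to the regular steady state. After $O(\beta^{-2})$ cells the ball rolls into every valley, and its arrival speeds converge geometrically.

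The bound is asymptotically sharp: there is a periodic bouncing motion with an admissible launch, $u_0^2=c/\Theta+O(\beta^2)$ and $\bar v^2=c/\Theta$.

In physical units, the upper limit of the regular regime and the critical launching speed are, to leading order,

$$\sin\theta_c=\frac{1-e}{1+e}\,\frac{1+\epsilon}{1+\Phi},\qquad u_c^2=\frac{1-e}{1+e}\,\frac{gr(1+\epsilon)}{\sin\theta}. \tag{6}$$

## IV. Derivation of the mean velocity

### A. Detailed dynamics on one disc

Consider a flight that starts without slip at angle $\varphi$, with velocities $\dot s$ and $L$. The ballistic solution gives $s^2-1=tQ(t)$, where

$$Q(t)=2\dot s-t(\cos\varphi-L^2-\dot s^2)+t^2(L\sin\varphi-\dot s\cos\varphi)+t^3/4 .$$

The flight ends at the first positive zero $t$ of $Q$, with normal velocity $tQ'(t)/2$. The landing angle $\varphi'$ and the change $q$ of $L$ during the flight satisfy

$$\sin(\varphi'-\varphi)=Lt+\tfrac12t^2\sin\varphi,\qquad q=\tfrac12t(\sin\varphi+\sin\varphi').$$

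The second formula holds because the horizontal coordinate $s\sin\varphi$ is linear in time.

A sticking impact leaves $L'=L+(1-\kappa)q$. In flight $d(L^2)/d\varphi=2s^3\sin\varphi$, so we have exactly

$$L'^2-L^2=(1-\kappa)\Big[2\int\sin\varphi\,d\varphi-\Delta\Big],\qquad \Delta=\kappa q^2-2\int(s^3-1)\sin\varphi\,d\varphi. \tag{7}$$

Thus $\Delta$ is the cost of flying over an arc instead of rolling over it.

**Lemma 1.** Fix $E_1<c$, and let the ball roll into a valley with $0<E\le E_1$. Then all impacts stick and the bounces end inside the cell. If the ball reaches the next valley, it rolls into it with squared speed

$$\mathcal M(E)=\lambda^2E+(1-\kappa)\big[4\Theta\sin^2\beta-\beta^4E\,D(E,\Theta,\beta)\big]. \tag{8}$$

The function $D$ is independent of $\mu$. It and its first derivatives in $E$ and $\Theta$ are uniformly bounded on $[0,E_1]\times[0,1]$. Moreover,

$$D=\sum_{n\ge0}\Big[\kappa\tau_n^2\bar X_n^2-\tfrac12E(1-E)\tau_n^3\bar X_n\Big]+O(\beta^2), \tag{9}$$

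where $\tau_n=4e^{n+1}/(1-E)$ and $\bar X_n=\Theta-z_n(E)$.

*Proof.* Put $\dot s=\beta vW$, $L=v(1+\beta^2U)$, $\varphi=\beta X$ and $t=\beta v\tau$. Then

$$Q/(\beta v)=2W-(1-E)\tau+\beta^2\tau\,\mathcal R,$$

where $\mathcal R$ is analytic in $(\tau,W,X,U,E,\beta^2)$. Let $W,X,U$ be bounded and complex, and let $E$ lie in a small complex neighbourhood of $[0,E_1]$. For small $\beta$, Rouché's theorem gives exactly one bounded root $\tau$. It is analytic and vanishes with $W$. With $\bar X=(X+X')/2$, the flight formulas become

$$\tau=\frac{2W}{1-E}[1+O(\beta^2)],\qquad W'=eW[1+O(\beta^2)],$$

$$X'-X=E\tau[1+O(\beta^2)],\qquad q=\beta^2v\tau[\bar X+O(\beta^2)].$$

For real data, the slip $q$ is $O(\beta)$ times the normal impulse, so each impact sticks.

By (3), the iteration starts from $W=2e+O(\beta^2)$, $X=\Theta-1+O(\beta^2)$ and bounded $U$. The $W_n$ decay geometrically, so $X_n$ and $U_n$ stay bounded. Also $\sum_n|W_n-2e^{n+1}|=O(\beta^2)$.

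A cell has length 2 in $X$. To leading order, flight $n$ covers the fraction $E\tau_n/2=\ell_n$ of it and has midpoint $\bar X_n$. The total fraction is $\ell+O(\beta^2)$, and $\ell<1$ is equivalent to $E<c$. The bounces therefore end inside the cell, after a finite time.

They cannot restart, since each rebound is weaker than its predecessor. Rolling then persists, because the normal force is $1-E+O(\beta^2)$ and the required friction force is $O(\beta)$.

At scaled time $\tau'$ within a flight,

$$s^2-1=\beta^2E[(1-E)\tau'(\tau-\tau')+O(\beta^2\tau^2)],\qquad d\varphi=\beta E[1+O(\beta^2)]\,d\tau'. \tag{10}$$

Inserting this in (7) and summing gives (8) and (9). Each $\Delta_n/(\beta^4E)$ is analytic and $O(|W_n|^2)$. The series thus converges uniformly on a complex neighbourhood of $[0,E_1]\times[0,1]$, and Cauchy's estimates bound its derivatives. ∎

### B. The fixed point and the trapping angle

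Take $E_1=c-\delta/4$ and $\Theta\le c-\delta$. From (8),

$$\mathcal M(E)-E=4(1-\kappa)\beta^2(\Theta-E)+O(\beta^4),\qquad \mathcal M'=1-4(1-\kappa)\beta^2+O(\beta^4). \tag{11}$$

Since $\mathcal M(0)>0$, the map is an increasing contraction of $[0,E_1]$. Its fixed point $E_*$ satisfies

$$E_*\Big[1-(1-\kappa)\sin^2\beta+\frac{\beta^4D}{4\sin^2\beta}\Big]=\Theta. \tag{12}$$

The ball crosses the disc if and only if $\mathcal M(E)>E_{\min}$. Indeed, if the bounces end before the summit $\varphi=0$, then $\mathcal M(E)-E_{\min}$ is the value of $L^2$ that rolling would give there. If they end later, the ball crosses, and $2\ell\ge1-c-O(\beta^2)$. In that case $E$ is bounded away from zero, so the inequality holds too.

By (12), $E_*-E_{\min}$ has derivative $1+O(\beta^2)$ in $\Theta$. It has a single zero, at $\Theta=(1-\kappa)\beta^2+O(\beta^4)$, which defines $\theta_{AB}$. This estimate also holds for $e=0$, so the values of $E_{\min}$ at the two thresholds agree to relative order $\beta^4$. At the threshold, (9) gives $D=16\kappa e^2/(1-e^2)+O(\beta^2)$. Equation (12) now yields Theorem 1(b).

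We have also proved Theorem 1(a) among states with $E\le E_1$, since for $\Theta\ge c+\delta$ Eq. (11) excludes a fixed point there. States with $E>E_1$ are excluded in Sec. V C.

### C. The correction to the velocity and its sign

Let $\delta\le\Theta\le c-\delta$. The period is $\int s^2d\varphi/L$, and $L_0^2=\Theta+O(\beta^2)$. Hence

$$\frac{\bar v}{\bar v_0}-1=\frac1{2\beta}\int_{\theta-\beta}^{\theta+\beta}\Big[\frac{L^2-L_0^2}{2\Theta}-(s^2-1)\Big]d\varphi+O(\beta^4).$$

By (7), $L^2-L_0^2=E_*-E_0+O(\beta^4)$ after each impact and during rolling. A flight from $\varphi_n$ adds $2\kappa(\cos\varphi_n-\cos\varphi)+O(\beta^4)$ while it lasts.

There are thus three contributions: the shift $E_*-E_0=-\beta^2\Theta D/4+O(\beta^4)$, the extra term in flight, and the height (10). With $\tau_n=2\ell_n/\Theta$, their sum is

$$\beta^2\sum_n\left[\frac{(1-\Theta)\ell_n^3\bar X_n-\kappa\ell_n^2\bar X_n^2}{2\Theta^2}+\frac{\kappa(\ell_n^2\bar X_n-\ell_n^3/3)}{\Theta}-\frac{2(1-\Theta)\ell_n^3}{3\Theta}\right].$$

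Substituting $\bar X_n=\Theta-z_n$ gives $-K\beta^2$, which proves Theorem 1(c).

The part of (4) without $\kappa$ is positive for every $e$, because

$$\frac{\sum\ell_n^3z_n}{\sum\ell_n^3}=1-\ell+\frac{e\ell}{1+e^2}>0 .$$

For the other part, put $\zeta=e/(1+e+e^2)$. With weights $\ell_n^2$, the mean of $z_n$ is $1-\ell+\ell\zeta$, and the mean of $\ell_n$ is $\ell c(1+\zeta)$. Using $z_n^2\ge2\zeta z_n-\zeta^2$ and $c>\Theta$, the mean of $3z_n^2-3\Theta^2+2\Theta\ell_n$ is at least

$$(1-\ell)\big[3\zeta(2-\zeta)-3\Theta^2\big]+\ell\big[3\zeta^2-\Theta^2(1-2\zeta)\big].$$

For $e\ge1/3$ we have $3/13\le\zeta<1/3$ and $\Theta<1/2$. The first bracket is then positive, and the second is at least $17/676$. This proves Theorem 1(d).

The mechanism can also be seen without expanding in $\beta$. Consider a regular steady state, at any size ratio, with $L>0$ and sticking contacts, whose flights all lie on the uphill side $\varphi\le0$. Every $\Delta_n$ in (7) is positive, so $E<E_0$, and $L<L_0$ after each impact. This persists in flight, since $2s^3\sin\varphi\le2(1-\kappa)\sin\varphi$ there. As $s\ge1$, we obtain $\bar v<\bar v_0$ exactly.

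### D. Randomly spaced discs

Let the valleys have independent angles $\beta_i$, where $\beta_i/\beta$ has a fixed distribution on $[1,\nu]$. Fix $\Theta\in(0,c)$ with $\ell(\Theta)<(1+\nu)/(2\nu)$, and let the ball roll into the first valley with $E\in[\Theta/\nu,\Theta]$.

As long as $E_i\le\Theta+O(\beta^2)$, the bounces cover an angle $2\beta_i\ell(E_i)+O(\beta^3)<\beta_i+\beta_{i+1}$, and the proof of Lemma 1 applies. For $\tilde E_i=E_i-2(1-\kappa)[1-\cos(\theta+\beta_i)]$ it gives

$$\tilde E_{i+1}=\tilde E_i+4(1-\kappa)\beta_i(\theta-\beta_i\tilde E_i)+O(\beta^4).$$

This is a convex combination of $\tilde E_i$ and $\theta/\beta_i+O(\beta^2)$. So $E_i$ stays within $O(\beta^2)$ of $[\Theta/\nu,\Theta]$, and the remainders have a total effect $O(\beta^2)$.

Drop the remainders, and let $V_i$ be the mean square deviation of $\tilde E_i$ from $\bar E=\theta\langle\beta_i\rangle/\langle\beta_i^2\rangle$. Since $\beta_i(\theta-\beta_i\bar E)$ has mean zero, independence gives

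$$V_{i+1}\le[1-4(1-\kappa)\beta^2]V_i+O(\beta^4).$$

Hence $E_i$ eventually equals $\bar E$ up to $O(\beta)$ in root mean square. To leading order, the equivalent regular line has

$$1+\epsilon_{\rm eff}=\langle(1+\epsilon)^2\rangle/\langle1+\epsilon\rangle .$$

For $\epsilon$ uniform on $[0,0.2]$ this gives $\epsilon_{\rm eff}=0.103$. The simulations of [2] were matched by $0.1$.

## V. Braking of a fast ball

At higher speed the bounces continue from one cell into the next and can be irregular. We therefore use inequalities that hold for every sequence of impacts.

### A. Bounds on height and slip

Take an admissible launch, and suppose that $v_x$ remains in a fixed compact interval $J$ of positive numbers. The letter $C$ denotes constants independent of $\beta$.

The quantity $H=v_y^2+2(y-\cos\beta)\cos\theta$ is constant in flight. At a contact, $0\le y-\cos\beta\le\beta^2/2$, and the impact law gives

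$$v_y^+=-ev_y^--(v_x^++ev_x^-)\tan\gamma .$$

Thus $\sqrt{H^+}\le e\sqrt{H^-}+C\beta$. Taking the supremum over any finite time interval gives $\sqrt H\le\max\{\sqrt{H(0)},C\beta/(1-e)\}$. Consequently

$$v_y=O(\beta),\qquad s=1+O(\beta^2),\qquad L=v_x+O(\beta^2). \tag{13}$$

Now consider an interval of length $t$ on which $S$ keeps a strict sign. The momentum balance in $y$ gives $\int dN\ge t/2-C\beta$. Friction reduces $|S|$ by $(\mu/\kappa)\int dN$. Gravity and the changes of cell alter $S$ and $u$ by at most $C\beta(t+\beta)$. It follows that $t\le C(|S_{\rm start}|+\beta)$.

The initial slip therefore lasts a time $O(1)$. During this time $u=u_0+O(\beta)$, and $L=u+\kappa S$ stays between $u_0$ and $v_x(0)$, up to $O(\beta)$. Every later interval of slip starts with $S=O(\beta^2)$ and so lasts a time $O(\beta)$. From then on,

$$S=O(\beta^2),\qquad v_x=u+O(\beta^2). \tag{14}$$

One impact changes $v_x$ by only $O(\beta)$. The assumption $v_x\in J$ therefore remains true as long as $v_x(0)$ and $u$ lie a fixed distance inside $J$.

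### B. A lower bound on the friction

After the initial slip, consider a block of $M$ cells, with $M$ fixed, starting just before a cell boundary. With $u$ taken at the start of the block, put

$$F=u^2,\qquad G=1-F,\qquad T=2\beta/u .$$

By (2) and (14), $v_x=u+O(\beta^2)$ throughout the block, and each cell takes a time $T[1+O(\beta^2)]$. At the $i$th boundary define $f_i=-2v_y/T$.

We integrate (2), using $s\sin\varphi=(x-x_i)\cos\theta+y\sin\theta$. The first term contributes $O(\beta^4)$ per cell, since it is odd in $x-x_i$ and $v_x$ is constant up to $O(\beta^2)$. Therefore

$$u_{\rm end}-u_{\rm start}=(1-\kappa)\beta T\sum_{i=1}^M(\Theta-f_i)+O(\beta^4). \tag{15}$$

The mean of the $f_i$ is thus the friction force in units of $mg\sin\beta$.

**Theorem 3.** For every such block,

$$\frac1M\sum_{i=1}^Mf_i\ \ge\ \min\Big(F,\ c,\ \frac cF\Big)-\frac CM-O(\beta^2). \tag{16}$$

The constant $C$ is independent of $M$. The constant in $O(\beta^2)$ may depend on it.

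*Proof.* Measure time in units of $T$, and put $h=(s-1)/T^2$ and $w=\dot s/T$. By (13), both are bounded independently of $M$. In flight, $\dot h=w$ and $\dot w=-G+O(\beta^2)$.

At boundary $i$, the height has the same value $h_i$ in both cells. Since $\dot s=v_x\sin\gamma+v_y\cos\gamma$, the velocity $w$ jumps from $p_i$ to $p_i-F$, up to $O(\beta^2)$, where

$$p_i=(F-f_i)/2 .$$

*Step 1: the case $F\ge1$.* Here $\dot w\ge-C\beta^2$ in flight. After the first contact in a cell, each flight starts with $w\ge0$. If it ends in that cell, it does so with $|w|$ at most $C\beta^2$ times its duration. Any lasting contact force is $O(\beta^2)$. So the total scaled normal impulse $P_i$ in the cell is delivered at the first contact, up to $O(\beta^2)$.

The impacts in the cell therefore reduce $B=w^2+2Gh$ by $cP_i^2+O(\beta^2)$. The flights change $B$ by $O(\beta^2)$, and the boundary adds $Ff_i+O(\beta^2)$. The balance of $w$ over the cell gives $P_i=1+p_{i+1}-p_i+O(\beta^2)$. Since $B$ and $p_i$ are bounded and $P_i^2\ge2P_i-1$, summation gives

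$$F\sum f_i\ge cM-C-O(\beta^2).$$

*Step 2: a recursion for $F\le1$.* Now $G\ge0$, and we use the bouncing-ball function [11]

$$Z=\sqrt{w^2+2Gh}+cw\ \ge0 .$$

It is continuous at impacts, because $1-c=e(1+c)$, and it vanishes in lasting contact. Wherever $Z>0$, impacts are isolated and $\dot Z=-cG+O(\beta^2)$. Crossing a cell thus maps $Z$ to $(Z-cG)_++O(\beta^2)$, where $z_+=\max(z,0)$.

At boundary $i$, dropping the index, put

$$b=\sqrt{p^2+2Gh},\quad a=\sqrt{(p-F)^2+2Gh},\quad \sigma=a+b,\quad d=a-b .$$

Then $\sigma d=Ff$, and the triangle inequality gives $\sigma\ge F$ and $|d|\le F$. With

$$Z_i=b+cp,\qquad Y=a+cp-c=Z_i+d-c,$$

the passage through the boundary and the following cell reads

$$Z_{i+1}=Y_++O(\beta^2). \tag{17}$$

*Step 3: the case $F\le c$.* We have $Z_i\ge(1+c)p_+$ and

$$Z_i-Y\ \ge\ F-d=\frac{2F(b+p)}{\sigma+F}\ \ge\ \frac{4Fp_+}{\sigma+F}.$$

Since $\sigma$ is bounded and $F$ is bounded below, $p_+\le C(Z_i-Y_+)$. Hence

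$$f_i=F-2p\ge F-2C(Z_i-Z_{i+1})-O(\beta^2),$$

and the sum telescopes.

*Step 4: the case $c\le F\le1$.* We have $Y-Z_i=d-c$ and $Y+Z_i+cG=\sigma-cf$. Multiplying these and using $\sigma d=Ff$ gives the identity

$$(F+c^2)f=(Y-Z_i)(Y+Z_i+cG)+c\sigma+cfd .$$

Moreover, $fd=\sigma d^2/F\ge d^2\ge c^2+2c(Y-Z_i)$. With $\psi(z)=z^2+c(G+2c)z$, we obtain

$$(F+c^2)(f-c)\ge\psi(Y)-\psi(Z_i)+c(\sigma-F). \tag{18}$$

This would telescope if $Y$ were never negative. We use the last term to compensate for the cells with $Y<0$, in which the bounces die out.

Put $\xi=F-c\ge0$. From $cp\le b$ we get $Y-\xi\le\sigma-F$, and therefore

$$\sigma-F\ge(Y_+-\xi)_+ . \tag{19}$$

From $a\ge F-p$ and $Z_i\ge(1+c)p$ we get $Y\ge\xi-(1-c)p\ge\xi-eZ_i$. Since $G+2c\le1+c$ and $e(1+c)<1$,

$$\psi(Y)\ge\psi(Y_+)-c(1+c)(eZ_i-\xi)_+\ge\psi(Y_+)-c(Z_i-\xi)_+ . \tag{20}$$

Define $\Psi(z)=\psi(z)+c(z-\xi)_+$. Equations (17)–(20) combine to give

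$$(F+c^2)(f_i-c)\ge\Psi(Z_{i+1})-\Psi(Z_i)-O(\beta^2).$$

The $Z_i$ are bounded, so summation completes the proof. ∎

### C. The end of the regular regime

Consider a regular steady state with $E>E_1$. Rolling contact requires $E\le\cos(\theta+\beta)<1$. Start a block just before a valley, so that $F=E$. At each boundary $h_i=0$ and $p_i=O(\beta^2)$.

Equation (15) then gives $E=\Theta+O(\beta^2)$, and (17) gives $E\le c+O(\beta^2)$. These relations are incompatible with $\Theta\le c-\delta$, because $E>c-\delta/4$. They are also incompatible with $\Theta\ge c+\delta$. This completes the proof of Theorem 1. ∎

### D. Approach to the steady state

We now prove Theorem 2. Choose $J$ to contain the launching interval and $\sqrt{c-\delta/2}$ in its interior.

For $c-\delta/2\le F\le c/\Theta-\delta/2$, the minimum in (16) exceeds $\Theta$ by a fixed positive amount. Choose $M$ large and then $\beta$ small. By (15), every block that starts in this range lowers $u$ by at least a fixed multiple of $\beta^2$. Within $O(\beta^{-2})$ cells we therefore reach a block with $F\le c-\delta/2$.

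In that block, $d\le F$ and (17) give

$$Z_{i+1}\le(Z_i-\delta/2)_++O(\beta^2).$$

After a bounded number of cells, which we may take to be less than $M$, we have $Z_i=O(\beta^2)$. The next cell starts with $Z=cG-(c-F)+O(\beta^2)$. Thus $Z$ vanishes a fixed fraction of the cell before its end. It stays zero, since $\dot Z<0$ whenever $Z>0$.

The normal force is now of order one, and friction removes the slip (14) in a time $O(\beta^2)\ll T$. The ball rolls into the valley with $E=F+O(\beta^2)\le E_1$. By (11), its further arrival values lie between $E$ and $E_*$ and converge geometrically to $E_*$. They all exceed $E_{\min}=O(\beta^2)$, so the ball is never trapped.

For sharpness we adapt the periodic motion of a ball bouncing down stairs [12]. Let the ball strike each disc once, at its summit, with downward speed $V$ and with $\Omega$ equal to its horizontal speed. There is then no tangential impulse. The motion is periodic if

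$$(1-e^2)V^2=4\sin\beta\sin\theta,\qquad \bar v=\frac{2\sin\beta}{(1+e)V},$$

which gives $\bar v^2=c/\Theta$.

The horizontal speed $\bar v\cos\theta$ exceeds 1 for small $\beta$. At horizontal distance $\chi$ from either end of a flight, the height above that end is therefore greater than $-\chi^2/2\ge\sqrt{1-\chi^2}-1$. So the flight clears both discs. This motion has an admissible launch with $u_0=\bar v+O(\beta^2)$, and it is never braked. ∎

## VI. Summary and discussion

We have derived, at finite restitution, the insensitivity to material properties that was observed in [2]. The contact law cancels from the balance (2). If the bounces die out on each disc, the ball enters every valley in the same direction, and the friction is $f=F$ to leading order whatever the material. At the next order, flying differs from rolling by the cost (7). For $e\ge1/3$, the net effect is to slow the ball.

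Above $F=c$ the bounces survive from one disc to the next. Theorem 3 shows that no sequence of impacts can then bring the mean friction below $\min(c,c/F)$, to leading order. This explains the braking of a fast ball without any assumption of random impacts. The branches $F$ and $c/F$ are attained by the two periodic motions constructed above. The threshold $F=c$ is analogous to the end of complete chattering on a vibrating plate [13].

The results have three limits.

First, they are asymptotic in the size ratio, and we have not computed how small $\beta$ must be. Corrections are visible at the sizes simulated in [2]. For $\Phi=2.5$, $\epsilon=0$ and $e=0.7$, Eq. (6) gives $\sin\theta_c=0.050$, while those soft-sphere simulations still show lasting contacts at $0.057$.

Second, $\theta_c$ is not the boundary between regimes B and C, which lies near $\sin\theta=0.091$ in the same example. Steady motion without a rolling phase in every cell can continue above $\theta_c$. It obeys the bound (16), but we have not determined its velocity or where it ends.

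Third, $u_c$ is the threshold below which *all* admissible launches reach the steady state. Faster balls may still be braked, and whether this happens for almost every launch at small inclinations remains open.
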